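\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\s}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[The exact lower-order term in the 1-level density]{The exact lower-order term in the 1-level density of Dirichlet $L$-functions, and the $\epsilon$ in the Ratios Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M50, 11N13}
\keywords{Dirichlet $L$-functions, low-lying zeros, primes in progressions, Ratios Conjecture}

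\begin{document}

\begin{abstract}
Fiorilli and Miller found a term of order $Q^{-1/2}/\log Q$, absent from the prediction of the Ratios Conjecture, in the 1-level density of Dirichlet $L$-functions with moduli in $(Q/2,Q]$. Their theorem assumes GRH, allows Fourier support $[-\sigma,\sigma]$ with $\sigma<3/2$, and determines the term to logarithmic accuracy. We give the term in closed form with the power-saving error $o(Q^{\sigma-2}/\log Q)$, reach the endpoint $\sigma=3/2$, and correct the stated constants. Our formula holds for moduli in short intervals and in arithmetic progressions. We deduce that for individual moduli the error in the Ratios Conjecture can exceed $q^{-1/2}\exp(c\sqrt{\log q}/\log\log q)$, with either sign. We also isolate the lower-order term for primitive characters when $\sigma<4/3$. Finally, we show that Montgomery's conjecture on primes in progressions extends the Fiorilli--Miller expansion to all $\sigma<2$.
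\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the difference between the 1-level density of Dirichlet $L$-functions and the value predicted for it by the Ratios Conjecture. We state our two main theorems here. Earlier work and our remaining results are described in \S\ref{sec:background}.

Let $\eta\in L^1(\mathbb R)$ be real and even, and suppose that $f(u):=\widehat\eta(u)=\int\eta(x)e^{-2\pi ixu}dx$ is $C^2$ and supported in $[-\sigma,\sigma]$. Write $\frac12+i\gamma_\chi$ for the non-trivial zeros of $L(s,\chi)$. As in Fiorilli and Miller \cite{FM}, put
\begin{equation}\label{eq:D}
D_{1;q}(\eta):=\frac1{\phi(q)}\sum_{\chi\bmod q}\sum_{\gamma_\chi}\eta\Big(\gamma_\chi\frac{\log Q}{2\pi}\Big),
\qquad
D_{1;Q/2,Q}(\eta):=\frac2Q\sum_{Q/2<q\le Q}D_{1;q}(\eta),
\end{equation}
where all characters modulo $q$ are included. Define $E_q(\eta)$ by
\begin{equation}\label{eq:E}
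D_{1;q}(\eta)=\frac{f(0)}{\log Q}\bigg(\log\frac{q}{8\pi e^\gamma}-\sum_{p\mid q}\frac{\log p}{p-1}\bigg)+\int_0^\infty\frac{f(0)-f(t)}{Q^{t/2}-Q^{-t/2}}\,dt+E_q(\eta).
\end{equation}
We use \emph{global scaling}, with one $Q$ for all moduli, unless we say otherwise. \emph{Local scaling} means that $Q$ is replaced by $q$ in the definitions of $D_{1;q}$ and $E_q$. Up to $O(1/Q)$, the first two terms of \eqref{eq:E} average over $Q/2<q\le Q$ to
\[
R_Q(\eta):=f(0)\bigg(1-\frac{1+\log(4\pi e^\gamma)+\sum_p\frac{\log p}{p(p-1)}}{\log Q}\bigg)+\int_0^\infty\frac{f(0)-f(t)}{Q^{t/2}-Q^{-t/2}}\,dt .
\]
For these families the conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} takes the following form (see \cite{GJ} and \cite[Conjecture 1.1]{FM}).

\begin{conjecture}[Ratios Conjecture]\label{conj:ratios}
With local scaling, $E_q(\eta)\ll_\epsilon q^{-1/2+\epsilon}$. With global scaling, $D_{1;Q/2,Q}(\eta)=R_Q(\eta)+O_\epsilon(Q^{-1/2+\epsilon})$.
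\end{conjecture}

Under GRH and for $\sigma<3/2$, Theorem 1.2 of \cite{FM} evaluates $D_{1;Q/2,Q}(\eta)-R_Q(\eta)$ with the error $O(Q^{-1/2}(\log\log Q)^2/(\log Q)^3)$. The difference has order $Q^{-1/2}/\log Q$ when $f(1)\ne0$, so the exponent $-1/2$ cannot be lowered. We strengthen this in three ways.

\begin{itemize}
\item We evaluate the difference with a power-saving error term.
\item We evaluate it over much smaller sets of moduli, and for primitive characters.
\item We show that the factor $q^\epsilon$ in Conjecture \ref{conj:ratios} cannot be replaced by a power of $\log q$.
\end{itemize}

For $\Re s>0$ let
\begin{equation}\label{eq:K}
\cA(s):=\prod_p\Big(1+\frac1{(p-1)p^s}\Big),\qquad K(s):=\zeta(s)\cA(s)\frac{1-2^{s-1}}{1-s}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume GRH and let $1<\sigma<2$. As $Q\to\infty$,
\begin{equation}\label{eq:main}
D_{1;Q/2,Q}(\eta)=R_Q(\eta)+\frac{Q^{-1/2}}{\log Q}\,\cS_\eta(Q)+o\Big(\frac{Q^{\sigma-2}}{\log Q}\Big),
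\end{equation}
where
\begin{equation}\label{eq:S}
\cS_\eta(Q):=-4\int_{-\infty}^\infty\eta(\xi)e^{-2\pi i\xi}K\Big(\frac12+\frac{2\pi i\xi}{\log Q}\Big)d\xi .
\end{equation}
If $f$ is $C^M$ with $M\ge2$, then
\begin{equation}\label{eq:expansion}
\cS_\eta(Q)=-4\sum_{j=0}^{M-1}\frac{(-1)^jK^{(j)}(\frac12)}{j!}\,\frac{f^{(j)}(1)}{(\log Q)^j}+O\Big(\frac1{(\log Q)^M}\Big).
\end{equation}
\end{theorem}

For $\sigma<3/2$ the error in \eqref{eq:main} is smaller than $Q^{-1/2}$ by a power of $Q$. For $\sigma=3/2$ and $f(1)\neq0$ it is still smaller than the lower-order term. The coefficients in \eqref{eq:expansion} differ from those stated in \cite{FM}, and Remark \ref{rem:constants} explains why.

For individual moduli the deviation can be far larger than the average.

\begin{theorem}\label{thm:omega}
Assume GRH and use local scaling. Let $1<\sigma<3/2$, $f(1)\ne0$ and $0<c<\sqrt{3-2\sigma}$. For every sufficiently large $Q$ and each choice of sign, there is a $q\in(Q/2,Q]$ with
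\[
\pm E_q(\eta)\ >\ q^{-1/2}\exp\Big(c\,\frac{\sqrt{\log q}}{\log\log q}\Big).
\]
\end{theorem}

In November 2026 Alp\"oge, working with Claude, released a proof of GRH for Dirichlet $L$-functions formalized in Lean; see the account by Banks \cite{Ba}. Granting that proof, the theorem of \cite{FM} is unconditional, and so is each of our results that assumes only GRH. We keep the hypothesis in the statements to show what is being used.

Fiorilli and Miller conjecture that their expansion holds for every finite support \cite[Conjecture 1.3]{FM}. We do not prove this, and from GRH alone we do not isolate the lower-order term for any $\sigma>3/2$. Theorem \ref{thm:mont} reaches $\sigma<2$ under Montgomery's conjecture, and Remark \ref{rem:barrier} describes the obstacle.

Our argument starts from the explicit formula, which leads to the prime powers $qr+1$. We fix $r$ and sum over $q$. This divisor switching is taken from Friedlander and Granville \cite{FG2} and Fiorilli \cite{Fi}, and is also the basis of \cite{FM}. There the prime sum is cut into ranges, and $f$ is replaced by a Taylor polynomial near $1$. We switch divisors in the whole sum and leave $f$ intact, which makes the estimates uniform when $q$ is confined to a progression. Theorem \ref{thm:omega} follows by choosing a progression along which the numbers $qr+1$ are sieved very unevenly. That idea is Maier's \cite{Ma}; it was applied to primes in progressions in \cite{FG1,FGHM}, and Shiu \cite{Sh} also selects the sieving primes by their residue class. We need a bias that survives smooth averaging over all sizes of $r$, and we obtain one from the real character modulo $3$.

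In \S\ref{sec:explicit} we record the explicit formula and some elementary sums. We prove Theorem \ref{thm:main} and its local versions in \S\ref{sec:GRH}, and Theorem \ref{thm:omega} in \S\ref{sec:omega}. Primitive characters are treated in \S\ref{sec:primitive} and Montgomery's conjecture in \S\ref{sec:mont}.

\section{Background and New Results}\label{sec:background}

\subsection{Background and Previous Results}

The Katz--Sarnak philosophy \cite{KS} assigns unitary symmetry to Dirichlet $L$-functions, so the 1-level density should tend to $f(0)$. Hughes and Rudnick \cite{HR} proved this for prime moduli and $\sigma\le2$. Goes et al.\ \cite{GJ} verified the Ratios prediction for prime moduli to square-root accuracy when $\sigma<1$, and with a smaller power saving when $\sigma<2$. For primitive characters averaged over the modulus, Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} reached $\sigma<2+50/1093$, with an error much larger than $Q^{-1/2}$.

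Terms at the square-root threshold were found in the second moment of $L(\frac12,\chi)$ by Heath-Brown \cite{HB} and Conrey \cite{C}. The term of \cite{FM} reflects a shortage of small primes congruent to $1$ modulo $q$, studied in \cite{Fi,DF}. For smoother $f$, \cite[Remark 2.5]{FM} gives a longer expansion in powers of $1/\log Q$, without a general formula for the coefficients. When $\sigma>1$, a power saving over $Q^{-1/2}$ is obtained in \cite[Theorem 2.6]{FM} only if $f$ vanishes on an interval $[1,1+\kappa]$. In that case every term of \eqref{eq:expansion} is zero.

\begin{remark}\label{rem:constants}
In the arXiv version of \cite{FM} the coefficient of $f(1)$ is stated as $C_1=(2-\sqrt2)\zeta(\frac12)\cA(\frac12)$, which equals $K(\frac12)$. Formula \eqref{eq:expansion} gives instead
\[
\cS_\eta(Q)=-4C_1\Big(f(1)-C'\,\frac{f'(1)}{\log Q}\Big)+O\Big(\frac1{(\log Q)^2}\Big),
\]
where
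\[
C'=\frac{\zeta'}{\zeta}\Big(\frac12\Big)-\sum_p\frac{\log p}{(p-1)\sqrt p+1}+2-(1+\sqrt2)\log2 .
\]
A sign is lost in the integration by parts for $T_4(q)$ in the proof of \cite[Proposition 3.2]{FM}. The other differences arise only when the constants are collected at the end. Before that step, the two coefficients obtained in \cite[\S5]{FM} are exactly the negatives of ours. The qualitative conclusions of \cite{FM} are unaffected.
\end{remark}

\subsection{Results under GRH}

Put $\ell(y):=\log Q$ for global scaling and $\ell(y):=\log y$ for local scaling, and let
\[
g_y(t):=\frac1{\ell(y)\sqrt t}\,f\Big(\frac{\log t}{\ell(y)}\Big).
\]
For integers $a$ and $k\ge1$ define
\[
\nu_{a,k}(r):=\frac{kr}{\phi(kr)}\mathbf 1_{(ar+1,k)=1},\qquad
\overline\nu_{a,k}:=\prod_{p\mid(a,k)}\frac p{p-1}\prod_{p\nmid k}\Big(1+\frac1{p(p-1)}\Big).
\]
The first of these is the mean value of $\Lambda(qr+1)$ over $q\equiv a\bmod k$, and the second is the mean value of the first over $r$. The lower-order term attached to moduli near $y$ in this progression is
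\begin{equation}\label{eq:s}
\s_{a,k}(y):=-2\bigg(\sum_{r\ge1}\nu_{a,k}(r)g_y(ry)-\overline\nu_{a,k}\int_0^\infty g_y(xy)\,dx\bigg).
\end{equation}

\begin{theorem}\label{thm:prog}
Assume GRH and let $1<\sigma<2$. With either scaling,
\[
\sum_{\substack{q\in I\\ q\equiv a\bmod k}}E_q(\eta)=\frac1k\int_I\s_{a,k}(y)\,dy+o\Big(\frac{Q^\sigma}{Y\log Q}\Big)
\]
as $Q\to\infty$, uniformly in $a$, $k$, $Q^{\sigma/2}\le Y\le Q$ and intervals $I\subset[Y/2,Y]$.
\end{theorem}

We show in \S\ref{sec:technical} that for $Q/2\le y\le Q$,
\begin{equation}\label{eq:slead}
\s_{0,1}(y)=-\frac{2\zeta(\frac12)\cA(\frac12)f(1)+O(1/\log Q)}{\sqrt y\,\log Q}.
\end{equation}
So when $f(1)\ne0$, Theorem \ref{thm:prog} detects the lower-order term in \emph{every} run of $Q^{\sigma-1/2}$ consecutive moduli in $(Q/2,Q]$. Most runs can be much shorter.

\begin{theorem}\label{thm:short}
Assume GRH, and let $1<\sigma<2$ and $1\le H\le Q/4$. Then
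\[
\frac1Q\int_{Q/2}^{Q-H}\bigg|\frac1H\sum_{y<q\le y+H}E_q(\eta)-\frac1H\int_y^{y+H}\s_{0,1}(t)\,dt\bigg|\,dy\ \ll\ \frac{Q^{\sigma-3/2}}{\sqrt H}.
\]
\end{theorem}

Thus almost all runs of $Q^{2\sigma-2+\epsilon}$ moduli exhibit the term. This is an arbitrarily small power of $Q$ when $\sigma$ is close to $1$.

The average \eqref{eq:D} includes imprimitive characters and carries the weight $1/\phi(q)$. Neither feature is responsible for the lower-order term. Fix a smooth $w\ge0$, supported in $[\frac12,1]$ and not identically zero, and put $\widetilde w(s):=\int_0^\infty w(x)x^{s-1}dx$. Let $\phi^*(q)$ be the number of primitive characters modulo $q$, and let $\cN:=\sum_qw(q/Q)\phi^*(q)$. With $\sum^*$ denoting a sum over primitive characters, the density and its Ratios prediction are
\begin{align*}
D^*_Q(\eta)&:=\frac1{\cN}\sum_qw\Big(\frac qQ\Big)\sideset{}{^*}\sum_{\chi\bmod q}\ \sum_{\gamma_\chi}\eta\Big(\gamma_\chi\frac{\log Q}{2\pi}\Big),\\
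R^*_Q(\eta)&:=\frac{f(0)}{\cN\log Q}\sum_qw\Big(\frac qQ\Big)\phi^*(q)\log\frac q{8\pi e^\gamma}+\int_0^\infty\frac{f(0)-f(t)}{Q^{t/2}-Q^{-t/2}}\,dt .
\end{align*}

\begin{theorem}\label{thm:prim}
Assume GRH and let $1<\sigma<2$. Then
\[
D_Q^*(\eta)=R_Q^*(\eta)-\frac{2Q^{-1/2}}{\log Q}\int_{-\infty}^\infty\eta(\xi)e^{-2\pi i\xi}K^*\Big(\frac12+\frac{2\pi i\xi}{\log Q}\Big)d\xi+O_\epsilon\big(Q^{\frac{3\sigma}4-\frac32+\epsilon}\big),
\]
where
\[
K^*(s):=\frac{\zeta(2)^2\,\zeta(s)\cB(s)\,\widetilde w(2-s)}{\zeta(2-s)\,\widetilde w(2)},\qquad
\cB(s):=\prod_p\Big(1-\frac1{p(p-1)}+\frac1{(p-1)p^s}\Big).
\]
\end{theorem}

Since $K^*$ is bounded on the critical line, the integral tends to $K^*(\frac12)f(1)$, and $K^*(\frac12)<0$. Hence for $\sigma<4/3$ the Ratios prediction for primitive characters holds with its full conjectured accuracy, and its exponent is sharp.

\subsection{Results beyond GRH}

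The following is \cite[Hypothesis 2.11]{FM}. It depends on a parameter $0<\theta\le\frac12$, and Montgomery's conjecture asserts it with $\theta=\frac12$.

\begin{hypothesis}\label{hyp}
For $r\le x$ we have $\psi(x;r,1)-\psi(x)/\phi(r)\ll_\epsilon x^{1/2+\epsilon}r^{-\theta}$.
\end{hypothesis}

In \cite[Theorem 2.13]{FM} this yields an error $q^{-\theta+\epsilon}$, which hides the lower-order term even when $\theta=\frac12$. Applying it after switching divisors gives more.

\begin{theorem}\label{thm:mont}
Assume GRH and Hypothesis \ref{hyp}, and let $1<\sigma<2$. Then \eqref{eq:main} holds with the error $O_\epsilon(Q^{(1-\theta)(\sigma-1)-1+\epsilon})$. This saves a power over $Q^{-1/2}$ whenever $\sigma<1+\frac1{2(1-\theta)}$. In particular Montgomery's conjecture implies \cite[Conjecture 1.3]{FM}, with the corrected constants, for all $\sigma<2$.
\end{theorem}

\section{The Explicit Formula and Needed Sums}\label{sec:explicit}

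From now on $L:=\log Q$ and $X:=Q^\sigma$. Implied constants may depend on $\eta$, $\sigma$, $w$ and $\epsilon$.

\subsection{The Explicit Formula for fixed $q$}

Let $\chi$ be primitive of conductor $d\ge1$, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Write $\ell=\ell(q)$ and $Z(\chi):=\sum_{\gamma_\chi}\eta(\gamma_\chi\ell/2\pi)$. Weil's explicit formula \cite[Theorem 12.13]{MV} states that
\begin{equation}\label{eq:weil}
Z(\chi)=G(\chi)-2\Re\sum_n\Lambda(n)\chi(n)g_q(n)+2\cdot\mathbf 1_{d=1}\int_0^\infty g_q(t)\,dt,
\end{equation}
where
\[
G(\chi):=\frac{f(0)}\ell\Big(\log\frac d\pi+\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2\Big)\Big)+2\int_0^\infty\frac{e^{-(1/2+\mathfrak a)\ell t}}{1-e^{-2\ell t}}\big(f(0)-f(t)\big)dt .
\]
The next statement is essentially contained in \cite[\S3]{FM}. We include a proof because we need the polar term exactly.

\begin{proposition}\label{prop:explicit}
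With either scaling we have, for $q\ge3$,
\[
E_q(\eta)=-2\sum_{r\ge1}\Lambda(qr+1)g_q(qr+1)+\frac2{\phi(q)}\int_0^\infty g_q(t)\,dt+\delta_q,
\qquad\text{where }\ \sum_{q\ge3}|\delta_q|\ll1 .
\]
\end{proposition}

\begin{proof}
Average \eqref{eq:weil} over the primitive characters $\chi^*$ that induce the characters $\chi$ modulo $q$. Half of them are even. The logarithm of the conductor has mean $\log q-\sum_{p\mid q}\frac{\log p}{p-1}$ by \cite[Proposition 3.3]{FiMa}, and $\frac{\Gamma'}\Gamma(\frac14)+\frac{\Gamma'}\Gamma(\frac34)=-2\gamma-6\log2$. So the mean of $G(\chi^*)$ is the sum of the first two terms of \eqref{eq:E}, and
\begin{equation}\label{eq:EZG}
E_q(\eta)=\frac1{\phi(q)}\sum_{\chi\bmod q}\big(Z(\chi^*)-G(\chi^*)\big).
\end{equation}
Let $n=p^j$ and $p^i\,\|\,q$, where $i\ge0$. Then $\chi^*(n)\ne0$ exactly when the conductor divides $q/p^i$. Hence $\chi^*(n)$ has mean $\phi(p^i)^{-1}\mathbf 1_{n\equiv1\bmod q/p^i}$. The terms with $i=0$ give the sum over $r$, and we call the contribution of the others $\delta_q$. Given $p$, $i$ and $j$, at most $\tau(p^j-1)$ moduli $q$ contribute. Therefore
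\[
\sum_q|\delta_q|\ll\sum_p\sum_{i,j\ge1}\frac{\tau(p^j-1)\log p}{\phi(p^i)p^{j/2}}\ll1 .\qedhere
\]
\end{proof}

\subsection{Technical Estimates}\label{sec:technical}

\begin{lemma}\label{lem:totient}
Uniformly in $a$, $k$ and $y\ge1$,
\[
\sum_{\substack{q\le y\\ q\equiv a\bmod k}}\frac q{\phi(q)}=\overline\nu_{a,k}\,\frac yk+O(\log2y).
\]
\end{lemma}

\begin{proof}
Write $q/\phi(q)=\sum_{h\mid q}\mu^2(h)/\phi(h)$. The number of multiples of $h$ in the sum is $y/[h,k]+O(1)$ if $(h,k)\mid a$, and is zero otherwise. Summing over $h\le y$ gives an error $O(\log2y)$, and completing the sum over $h$ costs $O(1)$. The completed sum is an Euler product equal to $\overline\nu_{a,k}\,y/k$.
\end{proof}

\begin{lemma}\label{lem:W}
For $x>0$ let $W(x):=\sum_{x\le r<2x}1/\phi(r)-\cA(1)\log2$. Then $W(x)\ll\log(2+x)/(1+x)$, and
\[
\int_0^\infty W(x)x^{-s}\,dx=K(s)\qquad(0<\Re s<1).
\]
\end{lemma}

\begin{proof}
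Since $\overline\nu_{0,1}=\cA(1)$, the bound follows from Lemma \ref{lem:totient} by partial summation. For $\Re s>1$ we have $\sum_rr^{1-s}/\phi(r)=\zeta(s)\cA(s)$, and termwise integration gives
\[
\int_{1/2}^\infty W(x)x^{-s}\,dx=K(s)-\cA(1)\log2\cdot\frac{2^{s-1}}{s-1}.
\]
This identity continues analytically to $\Re s>0$. On $(0,\frac12]$ we have $W=-\cA(1)\log2$, and for $\Re s<1$ the integral over that range cancels the last term.
\end{proof}

For integers $1\le m\le D$ and compactly supported $F\in C^1(\mathbb R)$, put
\[
\cL_{D,m}(F):=\sum_{\substack{r\ge1\\ r\equiv m\bmod D}}\frac{F(\log r)}{\sqrt r}-\frac1D\int_0^\infty\frac{F(\log x)}{\sqrt x}\,dx .
\]

\begin{lemma}\label{lem:hurwitz}
Let $\zeta(s,\alpha)$ be the Hurwitz zeta function. With absolute implied constants,
\begin{align}
\cL_{D,m}(F)&\ll m^{-1/2}\big(\|F\|_\infty+\|F'\|_\infty\big),\label{eq:Lbound}\\
\cL_{D,m}(F)&=\frac{F(0)}{\sqrt D}\,\zeta\Big(\frac12,\frac mD\Big)+O\Big(\|F'\|_\infty\frac{\log2m}{\sqrt m}\Big).\label{eq:Lasymp}
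\end{align}
\end{lemma}

\begin{proof}
Let $\Delta(x):=\#\{1\le r\le x:r\equiv m\bmod D\}-x/D$, so that $|\Delta(x)|\le\min(1,x/m)$. Integration by parts gives
\[
\cL_{D,m}(F)=\int_0^\infty\Delta(x)\Big(\frac12F(\log x)-F'(\log x)\Big)x^{-3/2}\,dx,
\]
which proves \eqref{eq:Lbound}. The bracket equals $\frac12F(0)+O(\|F'\|_\infty(1+|\log x|))$. Now \eqref{eq:Lasymp} follows from the standard identity $s\int_0^\infty\Delta(x)x^{-s-1}dx=D^{-s}\zeta(s,m/D)$, valid for $0<\Re s<1$.
\end{proof}

To apply this to \eqref{eq:s}, note that
\[
\nu_{a,k}(r)=\frac k{\phi(k)}\sum_{\substack{d\mid k\\ (d,a)=1}}\mu(d)\sum_{(h,k)=1}\frac{\mu^2(h)}{\phi(h)}\,\mathbf 1_{h\mid r,\ d\mid ar+1}.
\]
The conditions on $r$ define one class modulo $dh$. Let $m(d,h)$ be its least positive element, so $m(d,h)\ge h$. Replacing the indicator function by $1/(dh)$ turns the right side into $\overline\nu_{a,k}$. With $F_y(v):=f\big((v+\log y)/\ell(y)\big)$ we therefore have
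\begin{equation}\label{eq:decomp}
\s_{a,k}(y)=-\frac2{\ell(y)\sqrt y}\,\frac k{\phi(k)}\sum_{\substack{d\mid k\\ (d,a)=1}}\mu(d)\sum_{(h,k)=1}\frac{\mu^2(h)}{\phi(h)}\,\cL_{dh,\,m(d,h)}(F_y).
\end{equation}
The sum converges absolutely by \eqref{eq:Lbound}. If $a=0$, only $d=1$ occurs, and $m(1,h)=h$. For $Q/2\le y\le Q$ we have $F_y(0)=f(1)+O(1/L)$ and $F_y'\ll1/L$, so \eqref{eq:Lasymp} gives \eqref{eq:slead}.

\section{Results Under GRH (Theorems \ref{thm:main}, \ref{thm:prog} and \ref{thm:short})}\label{sec:GRH}

Under GRH we have
\begin{equation}\label{eq:GRH}
\psi(x;m,b)=\mathbf 1_{(b,m)=1}\frac x{\phi(m)}+O\big(\sqrt x\,(\log x)^2\big)
\end{equation}
uniformly in $m$, $b$ and $x\ge2$. For $(b,m)=1$ this is \cite[Corollary 13.8]{MV}. Otherwise the class contains powers of at most one prime, and the bound is trivial.

\begin{proof}[Proof of Theorem \ref{thm:prog}]
Throughout, $y\in[Y/2,Y]$, so $L\ll\ell(y)\le L$. Put $N:=2X/Y$ and
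\[
\lambda_r(y):=g_y(ry+1),\qquad
\cE_r(y):=\sum_{\substack{1\le q\le y\\ q\equiv a\bmod k}}\Lambda(qr+1)-\nu_{a,k}(r)\frac yk .
\]
Then $\lambda_r(y)=0$ for $r>N$. The sum in $\cE_r(y)$ is $\psi(ry+1;kr,ar+1)$, and $(ar+1,kr)=(ar+1,k)$. Thus \eqref{eq:GRH} gives
\begin{equation}\label{eq:Er}
\cE_r(y)\ll\sqrt{rY}\,L^2\qquad(r\le N).
\end{equation}

We sum Proposition \ref{prop:explicit} over $q$. Interchanging the sums over $q$ and $r$ gives
\[
\sum_{\substack{q\in I\\ q\equiv a\bmod k}}\sum_r\Lambda(qr+1)g_q(qr+1)=\frac1k\int_I\sum_r\nu_{a,k}(r)g_y(ry+1)\,dy+\sum_{r\le N}\int_I\lambda_r\,d\cE_r .
\]
Since $g_y'(t)\ll t^{-3/2}$ and $\nu_{a,k}(r)/k\le r/\phi(r)$, replacing $g_y(ry+1)$ by $g_y(ry)$ in the first integral costs $O(Y^{-1/2})$.

For the polar term let $P(y):=\int_0^\infty g_y(t)\,dt=\int f(u)e^{u\ell(y)/2}du$. Then $|P(y)|+Y|P'(y)|\ll\sqrt X/L$. By Lemma \ref{lem:totient} and partial summation,
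\[
\sum_{\substack{q\in I\\ q\equiv a\bmod k}}\frac{P(q)}{\phi(q)}=\frac{\overline\nu_{a,k}}k\int_I\frac{P(y)}y\,dy+O\Big(\frac{\sqrt X}Y\Big).
\]
As $P(y)/y=\int_0^\infty g_y(xy)\,dx$ and $Y^{-1/2}\le\sqrt X/Y$, we have proved that
\begin{equation}\label{eq:key}
\sum_{\substack{q\in I\\ q\equiv a\bmod k}}\big(E_q(\eta)-\delta_q\big)=\frac1k\int_I\s_{a,k}(y)\,dy-2\sum_{r\le N}\int_I\lambda_r\,d\cE_r+O\Big(\frac{\sqrt X}Y\Big).
\end{equation}
The last term and the sum of the $\delta_q$ are $O(1)$. This is $o(N/L)$, because $N\ge Q^{\sigma-1}$.

It remains to bound the sum over $r$, and here we use that $f$ vanishes to second order at $\sigma$. Let $\omega(t):=\max_{u\ge\sigma-t}|f''(u)|$. This is bounded, and tends to $0$ as $t\to0^+$. Put $t_r:=\log(N/r)$. The argument $u=\log(ry+1)/\ell(y)$ of $f$ in $\lambda_r(y)$ satisfies $u\ge\sigma-t_r/L$ and $du/dy\ll1/(YL)$. By Taylor's theorem at $\sigma$,
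\begin{equation}\label{eq:lambda}
|\lambda_r(y)|+Y|\lambda_r'(y)|\ll\frac{|f(u)|+|f'(u)|/L}{L\sqrt{rY}}\ll\frac{\omega(t_r/L)(1+t_r)^2}{L^3\sqrt{rY}} .
\end{equation}
Integrating by parts and using \eqref{eq:Er}, we obtain
\[
\sum_{r\le N}\int_I\lambda_r\,d\cE_r\ll\frac1L\sum_{r\le N}\omega(t_r/L)(1+t_r)^2\ll\frac NL\Big(\omega(L^{-1/2})+L^2e^{-\sqrt L}\Big).
\]
In the last step we split the sum at $t_r=\sqrt L$ and used $\sum_{r\le N}(1+t_r)^2\ll N$. The right side is $o(N/L)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=1$, $Y=Q$ and $I=(Q/2,Q]$ in Theorem \ref{thm:prog}. This gives
\[
D_{1;Q/2,Q}(\eta)=R_Q(\eta)+\frac2Q\int_{Q/2}^Q\s_{0,1}(y)\,dy+o\Big(\frac{Q^{\sigma-2}}L\Big).
\]
With global scaling $g=g_y$ does not depend on $y$. By \eqref{eq:s},
\begin{align*}
\frac2Q\int_{Q/2}^Q\s_{0,1}(y)\,dy
&=-\frac4Q\bigg(\sum_r\frac1{\phi(r)}\int_{rQ/2}^{rQ}g(t)\,dt-\cA(1)\log2\int_0^\infty g(t)\,dt\bigg)\\
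&=-\frac4{L\sqrt Q}\int_0^\infty f\Big(1+\frac{\log x}L\Big)W(x)\frac{dx}{\sqrt x}.
\end{align*}
Insert $f(1+\frac{\log x}L)=\int\eta(\xi)e^{-2\pi i\xi}x^{-2\pi i\xi/L}d\xi$. By Lemma \ref{lem:W} the double integral converges absolutely, and the expression equals $Q^{-1/2}\cS_\eta(Q)/L$. This proves \eqref{eq:main}.

For \eqref{eq:expansion}, insert instead the Taylor expansion of $f$ at $1$, whose remainder is $O(|\log x|^M/L^M)$ for all $x>0$. Differentiating the identity of Lemma \ref{lem:W} gives
\[
\int_0^\infty W(x)(\log x)^j\frac{dx}{\sqrt x}=(-1)^jK^{(j)}\Big(\frac12\Big),
\]
and these integrals converge absolutely for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We use Prachar's extension of Selberg's mean-square estimate (\cite{Pr}; see also \cite[\S1]{GY}). Under GRH, for $x\ge2$, $1\le h\le x$ and $r\le x$,
\[
\sum_{\substack{b\bmod r\\ (b,r)=1}}\int_x^{2x}\Big|\psi(t+h;r,b)-\psi(t;r,b)-\frac h{\phi(r)}\Big|^2dt\ll hx(\log rx)^2 .
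\]
Take $k=1$ and $Y=Q$ in the notation above. Keep only the class $b=1$, and put $t=ry+1$, $x=rQ/2+1$ and $h=rv$. By Cauchy--Schwarz,
\begin{equation}\label{eq:meanE}
\frac1Q\int_{Q/2}^Q|\cE_r(y+v)-\cE_r(y)|\,dy\ll\sqrt{rH}\,L\qquad(0\le v\le H,\ r\le N).
\end{equation}
(If $rv<1$, the integrand is trivially $O(L)$.) Now
\[
\int_y^{y+H}\lambda_r\,d\cE_r=\lambda_r(y+H)\big(\cE_r(y+H)-\cE_r(y)\big)-\int_0^H\lambda_r'(y+v)\big(\cE_r(y+v)-\cE_r(y)\big)dv .
\]
By \eqref{eq:meanE} and the first bound in \eqref{eq:lambda}, the absolute value of this has mean $O(\sqrt{H/Q})$ over $y$.

Apply \eqref{eq:key} with $I=(y,y+H]$, divide by $H$, and average over $y$. Each $\delta_q$ occurs for a set of $y$ of measure at most $H$. The left side in the theorem is therefore
\[
\ll\frac N{\sqrt{QH}}+\frac{\sqrt X}{QH}+\frac1Q\ll\frac{Q^{\sigma-3/2}}{\sqrt H}.\qedhere
\]
\end{proof}

\section{Large Deviations for Individual Moduli (Theorem \ref{thm:omega})}\label{sec:omega}

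We use local scaling in this section. Fix $c_1$ with $c<c_1<\sqrt{3-2\sigma}$, and put
\[
z:=c_1^2L,\qquad z_0:=\frac z{\sqrt{\log z}},\qquad
k_1:=\prod_{\substack{p\le z\\ p\equiv2\bmod3}}p,\qquad
k_2:=\prod_{\substack{p\le z_0\\ p\not\equiv2\bmod3}}p,\qquad k:=k_1k_2 .
\]
Fix a sign, and choose $a$ with $a\equiv\pm3\bmod k_1$ and $a\equiv0\bmod k_2$. Let $\Pi:=\prod_{p\mid k_1}(1+p^{-1/2})$. By the prime number theorem modulo $3$,
\begin{equation}\label{eq:sizes}
k=Q^{c_1^2/2+o(1)},\qquad\log\Pi\sim\frac{\sqrt z}{\log z}\sim c_1\frac{\sqrt L}{\log L}.
\end{equation}
We shall also use
\begin{equation}\label{eq:logd}
\sum_{d\mid k_1}\frac1{\sqrt d}=\Pi,\qquad
\sum_{d\mid k_1}\frac{\log d}{\sqrt d}=\Pi\sum_{p\mid k_1}\frac{\log p}{\sqrt p+1}\ll\Pi\sqrt z .
\end{equation}
Finally, set
\[
\alpha:=\tfrac12\big(\zeta(\tfrac12,\tfrac13)+\zeta(\tfrac12,\tfrac23)\big),\qquad
\beta:=\tfrac12\big(\zeta(\tfrac12,\tfrac13)-\zeta(\tfrac12,\tfrac23)\big).
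\]
Then $\beta=\frac12\sum_{n\ge0}\big((n+\frac13)^{-1/2}-(n+\frac23)^{-1/2}\big)>0$.

\begin{lemma}\label{lem:bias}
Uniformly for $Q/2\le y\le Q$,
\[
\s_{a,k}(y)=\big(\mp2\beta f(1)+o(1)\big)\frac k{\phi(k)}\,\frac{\Pi}{\sqrt y\,\log y}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:decomp}, $d$ runs over the divisors of $k_1$, and $m=m(d,h)$ is the least positive multiple of $h$ with $d\mid3m\pm1$. Write
\begin{equation}\label{eq:j}
3m\pm1=jd,\qquad j=j(d,h)\ge1 .
\end{equation}
We have $F_y(0)=f(1)$, $F_y\ll1$ and $F_y'\ll1/L$. We must show that the double sum in \eqref{eq:decomp} is $(\pm\beta f(1)+o(1))\Pi$.

\emph{The terms with $h=1$.} Let $d\ge2$. Since $m\le d$ and $3\nmid j$, we have $j\in\{1,2\}$. Every prime factor of $d$ is $-1$ modulo $3$, so $d\equiv\mu(d)\bmod3$. Hence \eqref{eq:j} gives $j\equiv\pm\mu(d)\bmod3$. Also $m/d=j/3+O(1/d)$ and $\frac16\le m/d\le1$. It follows that
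\[
\zeta\Big(\frac12,\frac md\Big)=\alpha\pm\mu(d)\beta+O\Big(\frac1d\Big),
\]
and this holds trivially for $d=1$ as well. By \eqref{eq:Lasymp} and \eqref{eq:logd},
\[
\sum_{d\mid k_1}\mu(d)\cL_{d,m(d,1)}(F_y)=f(1)\bigg(\alpha\prod_{p\mid k_1}\Big(1-\frac1{\sqrt p}\Big)\pm\beta\Pi+O(1)\bigg)+O\Big(\frac{\Pi\sqrt z}L\Big).
\]
This is $(\pm\beta f(1)+o(1))\Pi$.

\emph{The terms with $h>1$.} Since $(h,k)=1$, all prime factors of $h$ exceed $z_0$. We have $m\ge\max(h,jd/4)$, so \eqref{eq:Lbound} gives
\[
\cL_{dh,m}(F_y)\ll\min\big(h^{-1/2},(jd)^{-1/2}\big).
\]
Fix $d$ and put $J:=z_0\log z=z\sqrt{\log z}$. The $h$ with $j(d,h)>J$ contribute
\[
\ll\frac1{\sqrt{Jd}}\sum_{h\le Jd}\frac1{\phi(h)}+\sum_{h>Jd}\frac1{\phi(h)\sqrt h}\ll\frac{\log(2Jd)}{\sqrt{Jd}} .
\]
Now fix a value $j\le J$ taken by $j(d,h)$. By \eqref{eq:j}, each corresponding $h$ divides the positive integer $n=jd\mp1\le2Jd$. This integer has at most $\log(2Jd)/\log z_0$ prime factors above $z_0$, and $\log(2Jd)\ll z\le J$. Therefore
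\[
\sum_{\substack{h\mid n,\ h>1\\ (h,k)=1}}\frac{\mu^2(h)}{\phi(h)}\le\prod_{\substack{p\mid n\\ p>z_0}}\Big(1+\frac1{p-1}\Big)-1\ll\frac{\log(2Jd)}J .
\]
Multiplying by $(jd)^{-1/2}$ and summing over $j\le J$ again gives $O(\log(2Jd)/\sqrt{Jd})$. By \eqref{eq:logd}, all the terms with $h>1$ together are
\[
\ll\sum_{d\mid k_1}\frac{\log(2Jd)}{\sqrt{Jd}}\ll\Pi\sqrt{\frac zJ}=\frac\Pi{(\log z)^{1/4}}=o(\Pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
The class $a\bmod k$ contains $(1+o(1))Q/(2k)$ integers in $(Q/2,Q]$. By Theorem \ref{thm:prog}, the mean of $E_q(\eta)$ over them is
\[
(1+o(1))\frac2Q\int_{Q/2}^Q\s_{a,k}(y)\,dy+O\big(kQ^{\sigma-2}\big).
\]
Since $c_1^2/2<3/2-\sigma$, the error term is $O(Q^{-1/2})$ by \eqref{eq:sizes}. By Lemma \ref{lem:bias} the main term has the sign of $\mp f(1)$, and its absolute value is
\[
\gg\frac\Pi{L\sqrt Q}=Q^{-1/2}\exp\Big((c_1+o(1))\frac{\sqrt L}{\log L}\Big).
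\]
Some modulus in the class has $E_q(\eta)$ of the same sign as the mean and at least as large in absolute value. Both signs are available and $c_1>c$, so the theorem follows.
\end{proof}

\section{Results for Primitive Characters (Theorem \ref{thm:prim})}\label{sec:primitive}

We remove the imprimitive characters by M\"obius inversion. This produces a reciprocal zeta factor, as it does in the asymptotic large sieve \cite{CIS}.

\begin{proof}[Proof of Theorem \ref{thm:prim}]
We use global scaling, write $E_d=E_d(\eta)$, and for $d=1,2$ take \eqref{eq:EZG} as the definition of $E_d$. Under GRH we have $Z(\chi)\ll\sum_{\gamma_\chi}(1+\gamma_\chi^2)^{-1}\ll L$ for conductors up to $Q$. Hence $E_d\ll L$ for $d\le Q$. Inverting \eqref{eq:EZG} gives
\[
\sideset{}{^*}\sum_{\chi\bmod q}\big(Z(\chi)-G(\chi)\big)=\sum_{dn=q}\mu(n)\phi(d)E_d .
\]
The numbers of even and odd primitive characters modulo $q$ differ by $\sum_{d\mid(q,2)}\phi(d)\mu(q/d)=O(1)$. From $\phi^*=\mu*\mu*\mathrm{id}$ we get
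\begin{equation}\label{eq:N}
\cN=\zeta(2)^{-2}\,\widetilde w(2)\,Q^2+O(Q^{1+\epsilon}).
\end{equation}
So the weighted mean of $G(\chi)$ is $R_Q^*(\eta)+O(1/Q)$, and
\begin{equation}\label{eq:primsum}
D_Q^*(\eta)-R_Q^*(\eta)=\frac Q{\cN}\sum_{d\le Q}\frac{\phi(d)}dE_d\,V\Big(\frac dQ\Big)+O\Big(\frac1Q\Big),
\end{equation}
where $V(x):=x\sum_n\mu(n)w(nx)$. This function vanishes for $x\ge1$. The Riemann Hypothesis gives $\sum_{n\le t}\mu(n)\ll t^{1/2+\epsilon}$, and so
\begin{equation}\label{eq:V}
|V(x)|+x|V'(x)|\ll x^{1/2-\epsilon}\qquad(0<x\le1).
\end{equation}
In particular the terms with $d\le\sqrt X$ contribute $O(X^{3/4}Q^{-1/2+\epsilon})$ to the sum in \eqref{eq:primsum}.

For larger $d$ write $\phi(d)/d=\sum_{k\mid d}\mu(k)/k$, and put
\[
\s^*(y):=\sum_{k\ge1}\frac{\mu(k)}{k^2}\,\s_{0,k}(y).
\]
By \eqref{eq:decomp} and \eqref{eq:Lbound} we have $\s_{0,k}(y)\ll y^{-1/2}k/\phi(k)$ for all $y>0$. Thus $\s^*(y)\ll y^{-1/2}$, and the terms with $k>Q$ contribute $O(y^{-1/2}/Q)$. Apply Theorem \ref{thm:prog} with $a=0$ for each $k\le Q$. For $\sqrt X\le Y\le Q$ and every interval $I\subset[Y/2,Y]$, this gives
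\[
\sum_{d\in I}\frac{\phi(d)}dE_d=\int_I\s^*(y)\,dy+O\Big(\frac XY\Big).
\]
We insert $V(d/Q)$ by partial summation on dyadic intervals. By \eqref{eq:V}, each interval produces an error $\ll(X/Y)(Y/Q)^{1/2}Q^\epsilon\le X^{3/4}Q^{-1/2+\epsilon}$. Extending the integral down to $0$ costs $O(X^{1/2}Q^{-1/2+\epsilon})$. Therefore
\begin{equation}\label{eq:primint}
\sum_{d\le Q}\frac{\phi(d)}dE_d\,V\Big(\frac dQ\Big)=\int_0^\infty\s^*(y)V\Big(\frac yQ\Big)dy+O\big(X^{3/4}Q^{-1/2+\epsilon}\big).
\end{equation}

It remains to evaluate the integral. The Mellin transform of $g=g_y$ is $\int f(u)Q^{(s-1/2)u}du$. It is entire, is $O_Q(|s|^{-2})$ in vertical strips, and equals $\eta(tL/2\pi)$ at $s=\frac12+it$. By Mellin inversion and a contour shift past the pole of $\zeta$,
\[
\frac{\cL_{h,h}(F_y)}{L\sqrt y}=\sum_{n\ge1}g(nhy)-\int_0^\infty g(xhy)\,dx=\frac1{2\pi}\int_{-\infty}^\infty\eta\Big(\frac{tL}{2\pi}\Big)\zeta(s)(hy)^{-s}\,dt,
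\]
where $s=\frac12+it$ here and below. Comparing Euler products,
\[
\sum_k\frac{\mu(k)}{k\phi(k)}\sum_{(h,k)=1}\frac{\mu^2(h)}{\phi(h)h^s}=\cB(s).
\]
Hence \eqref{eq:decomp} gives $\s^*(y)=-\frac1\pi\int\eta(\frac{tL}{2\pi})\zeta(s)\cB(s)y^{-s}dt$. Termwise integration also gives
\[
\int_0^\infty V\Big(\frac yQ\Big)y^{-s}\,dy=Q^{1-s}\,\frac{\widetilde w(2-s)}{\zeta(2-s)} .
\]
All these sums and integrals converge absolutely, since $\eta(\xi)\ll(1+|\xi|)^{-2}$ and $\zeta(s)\ll|s|^{1/2}$. The integral in \eqref{eq:primint} is therefore
\[
-\frac{\sqrt Q}\pi\int_{-\infty}^\infty\eta\Big(\frac{tL}{2\pi}\Big)\frac{\zeta(s)\cB(s)\widetilde w(2-s)}{\zeta(2-s)}\,Q^{-it}\,dt .
\]
Substituting $t=2\pi\xi/L$ and using \eqref{eq:N} and \eqref{eq:primsum} completes the proof.
\end{proof}

\section{Results under Montgomery's Hypothesis (Theorem \ref{thm:mont})}\label{sec:mont}

\begin{proof}[Proof of Theorem \ref{thm:mont}]
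Take $k=1$ and $Y=Q$ in \eqref{eq:key}, and evaluate the main term as in the proof of Theorem \ref{thm:main}. This gives
\begin{equation}\label{eq:identity}
D_{1;Q/2,Q}(\eta)-R_Q(\eta)-\frac{Q^{-1/2}}{\log Q}\cS_\eta(Q)=-\frac4Q\sum_{r\le2Q^{\sigma-1}}\int_{Q/2}^Q\lambda_r\,d\cE_r+O\Big(\frac1Q\Big).
\end{equation}
Hypothesis \ref{hyp}, together with \eqref{eq:GRH} for $m=1$, gives $\cE_r(y)\ll(rQ)^{1/2+\epsilon}r^{-\theta}$. By \eqref{eq:lambda} the $r$-th integral is then $O(Q^\epsilon r^{-\theta})$. Summing over $r$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:barrier}
Since \eqref{eq:identity} is an equality up to $O(1/Q)$, any extension past $\sigma=3/2$ must gain over GRH in the sum on the right. The terms with $r\asymp Q^{u-1}$ count primes congruent to $1$ modulo $r$ of size $r^{u/(u-1)}$, which is about $r^3$ when $u$ is near $3/2$. Sums of this shape govern the 1-level density for the moduli $r$ at support near $3$. That is well beyond the support $2+50/1093$ of \cite{DPR}, and we have not been able to obtain the required saving.
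\end{remark}

\begin{thebibliography}{FGHM}

\bibitem[Ba]{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem[C]{C} J. B. Conrey, \emph{The mean-square of Dirichlet $L$-functions}, arXiv:0708.2699.

\bibitem[CFZ]{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008), 593--636.

\bibitem[CIS]{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem[DF]{DF} S. Drappeau and D. Fiorilli, \emph{The first moment of primes in arithmetic progressions: beyond the Siegel--Walfisz range}, arXiv:2003.02201.

\bibitem[DPR]{DPR} S. Drappeau, K. Pratt and M. Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023), 805--830.

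\bibitem[Fi]{Fi} D. Fiorilli, \emph{Residue classes containing an unexpected number of primes}, Duke Math. J. \textbf{161} (2012), 2923--2943.

\bibitem[FiMa]{FiMa} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. \textbf{676} (2013), 121--212.

\bibitem[FM]{FM} D. Fiorilli and S. J. Miller, \emph{Surpassing the ratios conjecture in the 1-level density of Dirichlet $L$-functions}, Algebra Number Theory \textbf{9} (2015), 13--52; arXiv:1111.3896. Numbering refers to the arXiv version.

\bibitem[FG1]{FG1} J. Friedlander and A. Granville, \emph{Limitations to the equi-distribution of primes I}, Ann. of Math. \textbf{129} (1989), 363--382.

\bibitem[FG2]{FG2} J. Friedlander and A. Granville, \emph{Relevance of the residue class to the abundance of primes}, Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989), Univ. Salerno, 1992, 95--103.

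\bibitem[FGHM]{FGHM} J. Friedlander, A. Granville, A. Hildebrand and H. Maier, \emph{Oscillation theorems for primes in arithmetic progressions and for sifting functions}, J. Amer. Math. Soc. \textbf{4} (1991), 25--86.

\bibitem[GJ+]{GJ} J. Goes, S. Jackson, S. J. Miller, D. Montague, K. Ninsuwan, R. Peckner and T. Pham, \emph{A unitary test of the Ratios Conjecture}, J. Number Theory \textbf{130} (2010), 2238--2258.

\bibitem[GY]{GY} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in short segments of arithmetic progressions}, Canad. J. Math. \textbf{50} (1998), 563--580.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{An asymptotic series for the mean value of Dirichlet $L$-functions}, Comment. Math. Helv. \textbf{56} (1981), 148--161.

\bibitem[HR]{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

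\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[Ma]{Ma} H. Maier, \emph{Primes in short intervals}, Michigan Math. J. \textbf{32} (1985), 221--225.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem[Pr]{Pr} K. Prachar, \emph{Generalisation of a theorem of A. Selberg on primes in short intervals}, Topics in Number Theory (Debrecen, 1974), North-Holland, 1976, 267--280.

\bibitem[Sh]{Sh} D. K. L. Shiu, \emph{Strings of congruent primes}, J. London Math. Soc. \textbf{61} (2000), 359--373.

\end{thebibliography}

\end{document}
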